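\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathrm{O}}

\begin{document}

\title{Hermite and Laguerre $\beta$-ensembles: an elementary derivation of the asymptotic eigenvalue density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For even $\beta$, Desrosiers and Forrester found the oscillatory corrections to the bulk density of the Hermite and Laguerre $\beta$-ensembles, and expressed the soft edge density as an integral of Kontsevich type. We give an elementary proof of these results. One integration by parts, combined with the tridiagonal matrix models, produces a $\beta$-dimensional integral for the density. The same identity shows that the contour, a line or a circle, can be translated and dilated. These motions keep the Vandermonde factor positive, and they suffice to place the maxima of the integrand at its saddle points. The asymptotics then follow from Laplace's method on a real domain. Jack polynomials, multivariate hypergeometric functions and ordered contours of steepest descent are not used.

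\medskip
{\footnotesize\noindent{\bf 2020 MSC}: 60B20, 41A60.}
\end{abstract}

\tableofcontents

\section{Introduction}

The Hermite and Laguerre $\beta$-ensembles of size $N$ have the joint eigenvalue density
\[
\frac1{Z_N}\prod_{j=1}^N w(\lambda_j)\,|\Delta(\lambda)|^\beta,\qquad
w(\lambda)=\begin{cases}e^{-\beta\lambda^2/2},\quad\lambda\in\R,&\text{Hermite},\\
\lambda^{a\beta/2}e^{-\beta\lambda/2},\quad\lambda>0,&\text{Laguerre},\end{cases}
\]
where $\Delta(\lambda)=\prod_{j<l}(\lambda_j-\lambda_l)$ and $a\ge0$ is fixed. Throughout, $\beta$ is a positive even integer and
\[
\gamma=2/\beta,\qquad h=1+\gamma(\beta-1)=3-\gamma,\qquad\text{so that}\quad \beta h=3\beta-2 .
\]

We take two things from the literature. The first is a set of classical normalizations, all consequences of the Selberg integral \cite[Ch.~4]{Book}:
\begin{gather}
Z_N=\prod_{j=1}^N\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)}\times
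\begin{cases}(2\pi)^{N/2}\beta^{-N/2-\beta N(N-1)/4},&\text{Hermite},\\
\gamma^{N(1+(a+N-1)\beta/2)}\prod_{j=0}^{N-1}\Gamma(1+(a+j)\beta/2),&\text{Laguerre},\end{cases}\label{ZN}\\
M_p:=\int_{\R^p}e^{-|t|^2/2}|\Delta(t)|^{2\gamma}dt=(2\pi)^{p/2}\prod_{j=1}^p\frac{\Gamma(1+j\gamma)}{\Gamma(1+\gamma)},\label{Mehta}\\
\int_{[-\pi,\pi]^\beta}|\Delta(e^{\ii t})|^{2\gamma}dt=(2\pi)^\beta\frac{\Gamma(1+\beta\gamma)}{\Gamma(1+\gamma)^\beta}.\label{Dyson}
\end{gather}

The second is the pair of matrix models of Dumitriu and Edelman \cite{DE}, which we state through their characteristic polynomials. Let $g[s]$ be the gamma law of shape $s/\gamma$ and scale $\gamma$, with $g[0]$ concentrated at $0$. Its $k$th moment is
\[
[s]_k=s(s+\gamma)\cdots(s+(k-1)\gamma).
\]
All the coefficients below are independent. In the Hermite ensemble of size $n$, the polynomial $\prod_j(X-\sqrt2\lambda_j)$ has the law of $P_n$, where $P_{-1}=0$, $P_0=1$ and
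\begin{equation}\label{recH}
P_{n+1}=(X-\zeta_n)P_n-g_nP_{n-1},\qquad g_n\sim g[n],
\end{equation}
and $\zeta_n$ is a centered Gaussian of variance $\gamma$. In the Laguerre ensemble of size $n$, the polynomial $\prod_j(X-\lambda_j)$ has the law of $P_n$, where now $P_0=Q_0=1$ and
\begin{equation}\label{recL}
P_{n+1}=XQ_n-g_nP_n,\quad Q_{n+1}=P_{n+1}-g'_{n+1}Q_n,\qquad g_n\sim g[n+a+\gamma],\quad g'_n\sim g[n].
\end{equation}
(To read \eqref{recL} from the bidiagonal model, form the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{g_0},\sqrt{g_1'},\sqrt{g_1},\dots$. Its leading blocks of orders $2n$ and $2n+1$ have characteristic polynomials $P_n(y^2)$ and $yQ_n(y^2)$.)

Our subject is the eigenvalue density, of total mass $N$,
\begin{equation}\label{rho}
\rho_{N,\beta}(y)=N\frac{Z_{N-1}}{Z_N}\,w(y)\,\E\prod_{j=1}^{N-1}(y-\lambda_j)^\beta ,
\end{equation}
where the average is over the ensemble of size $N-1$. After scaling, its limits are the Wigner and Mar\v cenko--Pastur laws
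\[
\rho_{\rm W}(x)=\frac2\pi\sqrt{1-x^2}\quad(-1<x<1),\qquad
\rho_{\rm MP}(x)=\frac2\pi\sqrt{\frac1x-1}\quad(0<x<1).
\]
We write $P_{\rm W}$ and $P_{\rm MP}$ for their distribution functions. Desrosiers and Forrester \cite{DF} determined the oscillatory corrections to both laws, with a remainder $\OO(1/N)$. They also determined the limiting density at the soft edge, with a remainder $\OO(N^{-1/3})$. These four statements are Corollaries~\ref{bulkH}, \ref{bulkL}, \ref{edgeH} and \ref{edgeL} below.

The proof in \cite{DF} starts from $\beta$-dimensional integrals for \eqref{rho}, obtained in \cite{F94,BF} from the theory of Jack polynomials; see \cite{Dual} for a review. These integrals contain the nonanalytic factor $|\Delta|^{4/\beta}$. The variables are therefore ordered, and each is moved onto a path of steepest descent that ends at the preceding variable and avoids the branch cuts created by the others. This method was extended by Desrosiers and Liu \cite{DL} and carried to higher order at the edge by Forrester and Trinh \cite{FT}. The simplified treatment of Shen and Forrester \cite{SF} still rests on the same integrals and the same deformation.

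We keep from these works the passage to $\beta$ variables and their distribution between two saddle points. What changes is the way both steps are justified. First, the integrals follow from \eqref{recH} and \eqref{recL} by a short induction. Second, paths of steepest descent are unnecessary, because a suitable line or circle already has its maxima at the saddle points. Both facts come from Lemma~\ref{ibp}, which is an instance of Aomoto's integration by parts \cite{Aomoto}. Three-term relations of the kind we deduce from it appear in the work of Forrester and Ito \cite{FI}, and related identities for Kontsevich type integrals appear in \cite{FT}. The first moments of $P_n$ were computed from the recurrences in \cite{DE}. Shifting a line of integration is of course a classical device.

Section~2 derives the integrals. Sections~3 and~4 treat the bulk and the soft edge, and complete the proof of the main results. Section~5 adds the two tails of the soft edge density. The numbering of statements quoted from \cite{DF} is that of its arXiv version.

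\section{Exact expressions of the density}

In this section $\C$ is one of the following curves, with unit normal $\nu$ and with $c$ real:
\[
z=c+\ii t,\quad \nu=1\quad(t\in\R);\qquad\qquad z=c+r\nu,\quad\nu=e^{\ii t}\quad(|t|\le\pi,\ r>|c|).
\]
Powers take their principal values. We set
\[
\langle\Phi\rangle=\int_{\C^\beta}\Phi(z)\,|\Delta(z)|^{2\gamma}\prod_{j=1}^\beta\nu_j^h\,|dz_j|,
\qquad J[F]=\Big\langle\prod_{j=1}^\beta F(z_j)\Big\rangle .
\]
Dilating the contour by a factor $\ell$ multiplies this measure by $\ell^{\beta h}$.

On a line, we call $\Phi$ \emph{admissible} if it is holomorphic with Gaussian decay when the variables range over a vertical strip around $\C$. On a circle, we call it admissible if it is $\prod_jz_j^{-h}$ times a single-valued function holomorphic near $\C^\beta$. Since $(\nu/z)^h=(r+c/\nu)^{-h}$, the integrand is then periodic in every $t_j$.

\begin{lemma}\label{ibp}
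If $\Phi$ is admissible, then for every $j$
\begin{equation}\label{IBP}
\Big\langle\partial_j\Phi+2\gamma\sum_{l\ne j}\frac{\Phi}{z_j-z_l}\Big\rangle=0 .
\end{equation}
Moreover, $\langle\Phi\rangle$ is unchanged when $c$ and $r$ vary continuously and $\Phi$ stays admissible.
\end{lemma}

\begin{proof}
On a line, $\partial_{t_j}\ln|z_j-z_l|=\dot z_j/(z_j-z_l)$. On a circle, this derivative is
$\frac12\cot\frac{t_j-t_l}{2}=\dot z_j/(z_j-z_l)-\ii/2$. As $h-1=\gamma(\beta-1)$, we have in both cases
\[
\partial_{t_j}\big(\Phi|\Delta|^{2\gamma}\nu_j^{h-1}\big)
=\ii|\dot z_j|\Big(\partial_j\Phi+2\gamma\sum_{l\ne j}\frac{\Phi}{z_j-z_l}\Big)|\Delta|^{2\gamma}\nu_j^h .
\]
The function being differentiated is absolutely continuous in $t_j$, because $\gamma>0$, and it either decays or is periodic. This proves \eqref{IBP}.

Summing \eqref{IBP} over $j$ gives $\partial_c\langle\Phi\rangle=\langle\sum_j\partial_j\Phi\rangle=0$. Applying it to $(z_j-c)\Phi$ and summing gives
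$r\partial_r\langle\Phi\rangle=\langle\beta h\Phi+\sum_j(z_j-c)\partial_j\Phi\rangle=0$.
\end{proof}

Take $j=1$ and $\Phi=\prod_lW(z_l)\prod_{l\ge2}\phi_l(z_l)$ in \eqref{IBP}, and symmetrize the $l$th term in $z_1,z_l$. The result is
\begin{equation}\label{Aomoto}
\Big\langle\prod_lW(z_l)\Big(\frac{W'(z_1)}{W(z_1)}\prod_{l\ge2}\phi_l(z_l)
-\gamma\sum_{l\ge2}\frac{\phi_l(z_1)-\phi_l(z_l)}{z_1-z_l}\prod_{m\ne1,l}\phi_m(z_m)\Big)\Big\rangle=0 .
\end{equation}
For $\phi_l=1$, $z$, $1/z$ and $1/(1-z)$, the divided difference equals respectively
\[
0,\qquad 1,\qquad -\frac1{z_1z_l},\qquad \frac1{(1-z_1)(1-z_l)} .
\]
We now match \eqref{Aomoto} with the recurrences of the matrix models. This gives the formulas of \cite{F94,BF}, on the contours that we shall need.

\begin{proposition}\label{dual}
In the Hermite case, on every vertical line,
\[
\E P_n^\beta=M_\beta^{-1}J\big[e^{(z-X)^2/2}z^n\big].
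\]
In the Laguerre case, on every circle with $|c|<r<1-c$,
\[
\E P_n^\beta=C_n\,J\big[e^{Xz}z^{-n-h}(1-z)^{n+a+\gamma-1}\big],\qquad
C_n=\frac{\prod_{j=0}^{\beta-1}\Gamma(n+1+j\gamma)}{(2\pi)^{\beta/2}M_\beta}.
\]
\end{proposition}

\begin{proof}
\emph{Hermite case.} By Lemma~\ref{ibp} we may take $c>0$. Let $W=e^{(z-X)^2/2}z^n$. For $j+k\le\beta$, let $S_{j,k}=\langle\prod_lW(z_l)\phi_l(z_l)\rangle$, where $j$ of the $\phi_l$ equal $z$, $k$ equal $1/z$, and the others equal $1$. Put
\[
U_{j,k}=\E\big[P_n^{\beta-j-k}P_{n+1}^j(g_nP_{n-1})^k\big].
\]
For $j+k<\beta$,
\begin{align*}
S_{j+1,k}&=XS_{j,k}+\gamma jS_{j-1,k}-(n+\gamma k)S_{j,k+1},\\
U_{j+1,k}&=XU_{j,k}+\gamma jU_{j-1,k}-U_{j,k+1}.
\end{align*}
The first line is \eqref{Aomoto}. The second is \eqref{recH} together with Gaussian integration by parts in $\zeta_n$. So $U_{j,k}$ and $[n]_kS_{j,k}/M_\beta$ obey the same recurrence in $j$, and they agree for all $j$ as soon as they agree for $j=0$.

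For $n=0$ and $j=0$, both vanish if $k\ge1$. If $k=0$ both equal $1$, as one sees by moving the line to $c=X$. Displaying the dependence on $n$, we have
\[
U^{(n+1)}_{0,k}=[n+1]_k\,U^{(n)}_{\beta-k,0},\qquad S^{(n+1)}_{0,k}=S^{(n)}_{\beta-k,0}.
\]
Hence agreement passes from $n$ to $n+1$. The case $j=k=0$ is the assertion.

\emph{Laguerre case.} Let $q=n+a+\gamma$ and $W=e^{Xz}z^{-n-h}(1-z)^q$. Define $S_{j,k}$ as before, but with $j$ of the $\phi_l$ equal to $1/z$ and $k$ equal to $1/(1-z)$. We prove by induction on $n$ that
\begin{equation}\label{indL}
\E\big[Q_n^{\beta-k}P_n^k\big]=C_nS_{0,k},\qquad 0\le k\le\beta;
\end{equation}
the case $k=\beta$ is the assertion. For $n=0$, take $c=0$ and let $r\to0$. This shows that $S_{0,k}$ equals the integral \eqref{Dyson}, which is $1/C_0$.

Now put $U_{j,k}=\E[Q_n^{\beta-j-k}P_{n+1}^j(g_nP_n)^k]$. By \eqref{Aomoto} and \eqref{recL},
\[
XS_{j,k}=(n+h-\gamma j)S_{j+1,k}+(q+\gamma k)S_{j,k+1},\qquad XU_{j,k}=U_{j+1,k}+U_{j,k+1}.
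\]
Since $n+h-\gamma j=[n+1]_{\beta-j}/[n+1]_{\beta-j-1}$, the quantities
\[
U_{j,k}\qquad\text{and}\qquad C_{n+1}\frac{[q]_k}{[n+1]_{\beta-j}}S_{j,k}
\]
obey the same recurrence in $j$. They agree for $j=0$, by \eqref{indL} and $C_{n+1}=[n+1]_\beta C_n$, and so they agree for all $j$. For $k=0$ this says that
\[
\E\big[(g'_{n+1}Q_n)^{\beta-j}P_{n+1}^j\big]=C_{n+1}S_{j,0}.
\]
Expand $Q_{n+1}=P_{n+1}-g'_{n+1}Q_n$ by the binomial theorem. Then $\E[Q_{n+1}^{\beta-k}P_{n+1}^k]$ is $C_{n+1}$ times the integral in which $\beta-k$ of the $\phi_l$ equal $1/z-1$ and $k$ equal $1/z$. Replacing $n$ by $n+1$ multiplies $W$ by $1/z-1$, so this integral is $S^{(n+1)}_{0,k}$.
\end{proof}

For $0\le k\le\beta/2$, introduce the constants
\begin{equation}\label{Gk}
G_k=\prod_{j=1}^k\frac{\Gamma(1+2j/\beta)}{\Gamma(1+2(j-k)/\beta)},\qquad
G_{\beta/2}=\gamma^{\beta/2}\,\Gamma(1+\beta/2),\qquad \kappa=\frac{M_\beta}{G_{\beta/2}} .
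\end{equation}

\begin{corollary}\label{exact}
Up to factors $1+\OO(1/N)$ that do not depend on $x$,
\[
\sqrt{\frac2N}\,\rho_{N,\beta}(\sqrt{2N}x)=\frac{N^{\beta-1}}{\pi\kappa}J[e^{Nf}A]\quad\text{(Hermite)},\qquad
4\rho_{N,\beta}(4Nx)=\frac{2N^{\beta-1}}{\pi\kappa}J[e^{Nf}A]\quad\text{(Laguerre)}.
\]
The contours are those of Proposition~\ref{dual}, and
\begin{align*}
f&=\tfrac12z^2-2xz+x^2+\tfrac12+\ln z,& A&=1/z,&&\text{Hermite},\\
f&=4xz-2x+\ln(1-z)-\ln z,& A&=\big(2\sqrt x(1-z)\big)^az^{1-h}(1-z)^{1-h},&&\text{Laguerre}.
\end{align*}
\end{corollary}

\begin{proof}
Up to such factors, \eqref{ZN} and Stirling's formula give
\[
N\frac{Z_{N-1}}{Z_N}=\frac{G_{\beta/2}}{\pi}\times
\begin{cases}(N/2)^{1/2}\,2^{-\beta/2}(2e/N)^{N\beta/2},&\text{Hermite},\\
\frac12N^{(1-a)\beta/2}(e/N)^{N\beta},&\text{Laguerre},\end{cases}
\qquad C_{N-1}=\frac{(N/e)^{N\beta}N^{\beta/2-1}}{M_\beta}.
\]
Insert these and Proposition~\ref{dual}, with $n=N-1$, into \eqref{rho}. In the Laguerre case take $X=4Nx$. In the Hermite case take $X=2\sqrt Nx$ and replace $z$ by $\sqrt Nz$, so that the average in \eqref{rho} becomes $(N/2)^{(N-1)\beta/2}N^{\beta h/2}M_\beta^{-1}J[e^{N(z-2x)^2/2}z^{N-1}]$.
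\end{proof}

\section{Density in the bulk}

The oscillations in both ensembles are described by the function
\begin{equation}\label{Rdef}
\mathcal R(Y,\omega)=1+2\sum_{k=1}^{\lfloor\sqrt{\beta/2}\rfloor}(-1)^k\,G_k\,Y^{-2k^2/\beta}\cos k\omega .
\end{equation}
It arises from Laplace's method, in which no contour is moved.

Let $\C$ be a smooth simple curve and $B$ a symmetric function on $\C^\beta$. Assume that
\[
I(N)=\int_{\C^\beta}e^{N\sum_jf(z_j)}B(z)\,|\Delta(z)|^{2\gamma}\prod_j|dz_j|
\]
converges absolutely for $N=1$. We call $z_0\in\C$ a \emph{peak} if $f$ is smooth near $z_0$ and, in terms of the arclength $s$ from $z_0$,
\[
f=f(z_0)-\tfrac12b_0s^2+\OO(s^3),\qquad \Re f(z_0)=0<\Re b_0 .
\]
At a saddle point of a holomorphic $f$, one has $b_0=\nu^2f''(z_0)$, where $\nu$ is the unit normal. We assume that $\Re f$ has a negative supremum outside any neighborhood of the peaks. We also assume that $B$ is smooth near the points all of whose coordinates are peaks.

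\begin{proposition}\label{laplace}
(i) If there is one peak, with $f(z_0)=0$, and if $B=1$, then
\[
I(N)=M_\beta(Nb_0)^{-\beta h/2}\big(1+\OO(1/N)\big).
\]
(ii) Let there be two peaks $z_\pm$, with
\[
|z_+-z_-|=D,\qquad f(z_\pm)=\pm\ii\Theta,\qquad b_\pm=be^{\pm\ii\psi},\quad b>0,\quad|\psi|<\pi/2 .
\]
Suppose that $B=B_0e^{\ii k\chi}$ when $\beta/2+k$ variables equal $z_+$ and the others equal $z_-$. Then
\[
I(N)=\kappa B_0D^\beta(Nb)^{1-\beta}\Big(\mathcal R\big(NbD^2,\;2N\Theta+\chi-h\psi+\pi\big)+\OO(1/N)\Big).
\]
\end{proposition}

\begin{proof}
Put $d_p=(p+\gamma p(p-1))/2$. Then
\begin{equation}\label{gauss}
\int_{\R^p}e^{-b_0|y|^2/2}|\Delta(y)|^{2\gamma}dy=M_p\,b_0^{-d_p},\qquad\Re b_0>0,
\end{equation}
by scaling when $b_0>0$ and by analyticity in general.

Consider (ii). With an exponentially small error, we restrict every variable to the arcs $|s|\le\delta$ around the peaks, where $\delta$ is small and fixed. The domain is now a union of cubes. There are $\binom\beta p$ cubes with $p=\beta/2+k$ variables $s'$ near $z_+$ and $q=\beta/2-k$ variables $s''$ near $z_-$, and they contribute equally. On such a cube, $|\Delta(z)|^{2\gamma}$ is $|\Delta(s')\Delta(s'')|^{2\gamma}$ times a smooth function equal to $D^{2\gamma pq}$ at $s=0$.

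Set $s=y/\sqrt N$. By Taylor's formula, the integrand in $y$ is
\begin{multline*}
e^{2\ii kN\Theta}D^{2\gamma pq}N^{-d_p-d_q}\,e^{-(b_+|y'|^2+b_-|y''|^2)/2}\,|\Delta(y')\Delta(y'')|^{2\gamma}\\
\times\Big(B_0e^{\ii k\chi}+N^{-1/2}\Pi(y)+\OO\big(N^{-1}(1+|y|)^6e^{C\delta|y|^2}\big)\Big),
\end{multline*}
where $\Pi$ is an odd polynomial. The term with $\Pi$ integrates to zero, and the last term is integrable over $\R^\beta$ for small $\delta$. Hence \eqref{gauss} gives
\[
I(N)=\sum_{|k|\le\beta/2}\binom\beta pM_pM_q\,\frac{e^{2\ii kN\Theta}D^{2\gamma pq}}{(Nb_+)^{d_p}(Nb_-)^{d_q}}\big(B_0e^{\ii k\chi}+\OO(1/N)\big).
\]
Since $\gamma\beta=2$,
\begin{equation}\label{exponents}
2\gamma pq=\beta-2\gamma k^2,\qquad d_p+d_q=\beta-1+\gamma k^2,\qquad d_p-d_q=hk .
\end{equation}
By \eqref{Mehta}, $M_p/p!=(2\pi)^{p/2}\prod_{j\le p}\Gamma(j\gamma)/\Gamma(\gamma)$. Therefore $\binom\beta pM_pM_q$ is $G_{|k|}$ times its value at $k=0$, and taking $k=\beta/2$ shows that this value is $\kappa$. Pair the terms $\pm k$, and absorb those with $\gamma k^2>1$ in the remainder. This proves (ii). Part (i) is the same computation with the single cube $p=\beta$, for which $d_\beta=\beta h/2$.
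\end{proof}

\subsection{Hermite case}

Let $x=\cos\theta$ with $0<\theta<\pi$, and choose the line $\Re z=x$ in Corollary~\ref{exact}. On this line,
\[
|e^{f(z)}|^2=|z|^2e^{1-|z|^2}\le1,
\]
with equality only at $z_\pm=e^{\pm\ii\theta}$. These are the zeros of $f'=z-2x+1/z$. We have
\[
f(z_\pm)=\pm\ii(\theta-\sin\theta\cos\theta),\qquad
b_+=1-z_+^{-2}=2\sin\theta\,e^{\ii(\pi/2-\theta)},\qquad A(z_\pm)=e^{\mp\ii\theta}.
\]
So Proposition~\ref{laplace}(ii) applies to $B=\prod_jA(z_j)$, with $B_0=1$ and
\[
b=D=\pi\rho_{\rm W}(x),\qquad\Theta=\pi(1-P_{\rm W}(x)),\qquad\psi=\arcsin x,\qquad\chi=2\psi-\pi .
\]
Since $\mathcal R$ is even and $2\pi$-periodic in $\omega$, we obtain \cite[Cor.~3]{DF}.

\begin{corollary}\label{bulkH}
In the Hermite ensemble, for fixed $-1<x<1$,
\[
\sqrt{\frac2N}\,\rho_{N,\beta}(\sqrt{2N}x)
=\rho_{\rm W}(x)\,\mathcal R\Big(\pi^3\rho_{\rm W}(x)^3N,\;2\pi NP_{\rm W}(x)+\Big(1-\frac2\beta\Big)\arcsin x\Big)+\OO\Big(\frac1N\Big).
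\]
\end{corollary}

\subsection{Laguerre case}

Let $x=\cos^2\theta$ with $0<\theta<\pi/2$. The zeros of $f'=4x-1/(z(1-z))$ are
\[
z_\pm=\frac{1\pm\ii\tan\theta}2=\frac{e^{\pm\ii\theta}}{2\sqrt x}=1-z_\mp .
\]
Choose the circle through $z_\pm$ with center $c=-1/(4x)$. Its radius satisfies $r^2=c^2-2c$, so $|c|<r<1-c$. With $\tau=4x(\Re z-\frac12)$, we have on this circle
\[
4x|z|^2=1+2c\tau,\qquad 4x|1-z|^2=1+2c\tau-2\tau .
\]
The inequality $1+u\le e^u$ then gives
\[
|e^{f(z)}|^2=e^{2\tau}\Big(1-\frac{2\tau}{1+2c\tau}\Big)\le\exp\frac{4c\tau^2}{1+2c\tau}\le1 .
\]
Equality holds only if $\tau=0$, that is, at $z_\pm$. The normal at $z_+$ is $e^{\ii\alpha}$ for some $0<\alpha<\pi/2$, and
\[
f(z_\pm)=\pm\ii(\sin2\theta-2\theta),\qquad
f''(z_+)=-16\,\ii x^2\tan\theta,\qquad A(z_\pm)=(4x)^{h-1}e^{\mp\ii a\theta}.
\]
So Proposition~\ref{laplace}(ii) applies to $B=\prod_jA(z_j)\nu_j^h$, with
\begin{gather*}
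D=\tan\theta=\tfrac\pi2\rho_{\rm MP}(x),\qquad b=16x^2D,\qquad B_0=(4x)^{2\beta-2},\\
\Theta=\pi(P_{\rm MP}(x)-1),\qquad\psi=2\alpha-\tfrac\pi2,\qquad\chi=2h\alpha-2a\theta .
\end{gather*}
Here $B_0D^\beta b^{1-\beta}=D$, and $\alpha$ cancels in $\chi-h\psi=h\pi/2-2a\theta$. We obtain \cite[Cor.~6]{DF}.

\begin{corollary}\label{bulkL}
In the Laguerre ensemble, for fixed $0<x<1$,
\begin{multline*}
4\rho_{N,\beta}(4Nx)\\
=\rho_{\rm MP}(x)\,\mathcal R\Big(2\pi^3x^2\rho_{\rm MP}(x)^3N,\;2\pi NP_{\rm MP}(x)+\Big(1-\frac2\beta\Big)\frac\pi2-2a\arccos\sqrt x\Big)+\OO\Big(\frac1N\Big).
\end{multline*}
\end{corollary}

Explicitly, $P_{\rm MP}(x)=1+x\rho_{\rm MP}(x)-\frac2\pi\arccos\sqrt x$. The last square root is omitted by misprint in \cite[Cor.~6]{DF}.

\section{Density at the soft edge}

For real $\xi$, the integral of Kontsevich type is
\begin{equation}\label{K}
K_{\beta,\beta}(\xi)=\frac1{(2\pi)^\beta}\int_{\R^\beta}\prod_{j=1}^\beta e^{v_j^3/3-\xi v_j}\prod_{j<l}|v_j-v_l|^{4/\beta}\,ds,\qquad v_j=c+\ii s_j,\quad c>0 .
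\end{equation}
It converges absolutely, and by Lemma~\ref{ibp} it does not depend on $c$.

In \cite{DF} the integral is written on the imaginary axis, where it does not converge absolutely. Its Abel sum is \eqref{K}: insert $\prod_je^{\eta v_j^2}$ with $\eta>0$, move the line by Lemma~\ref{ibp}, and let $\eta\to0$. The overall sign is the one used in the results of \cite{DF}, for which $K_{2,2}=2(\mathrm{Ai}'^2-\xi\,\mathrm{Ai}^2)$. The limiting density will be
\begin{equation}\label{sigma}
\sigma(\xi):=\frac{(2\pi)^\beta}{2\pi\kappa}K_{\beta,\beta}(\xi)
=\frac1{2\pi}\Big(\frac{4\pi}\beta\Big)^{\beta/2}\Gamma(1+\beta/2)\prod_{j=2}^\beta\frac{\Gamma(1+2/\beta)}{\Gamma(1+2j/\beta)}\;K_{\beta,\beta}(\xi).
\end{equation}
In the rest of this section, $\xi$ is fixed and $v=1+\ii s$.

\begin{lemma}\label{edge}
Let $\C$ and $F$ depend on a small parameter $\epsilon>0$. Suppose that $\C$ is traced at constant speed $\ell$, either as a vertical line with $s\in\R$ or as a circle with $|s|\le\pi/\epsilon$. Assume that, uniformly in $\epsilon$,
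\begin{itemize}
\item[(a)] $F(z)\nu^h=e^{v^3/3-\xi v}\big(1+\OO(\epsilon|v|^4)\big)$ for $|s|\le\epsilon^{-1/4}$;
\item[(b)] $|F(z)|\le Ce^{-s^2/C}$ on all of $\C$.
\end{itemize}
Then $J[F]=\ell^{\beta h}\big(2\pi\kappa\,\sigma(\xi)+\OO(\epsilon)\big)$.
\end{lemma}

\begin{proof}
We always have $|z_j-z_l|\le\ell|s_j-s_l|$. By (b), the complement of the cube $\max_j|s_j|\le\epsilon^{-1/4}$ therefore contributes $\OO(\epsilon)$ to $\ell^{-\beta h}J[F]$. The same holds for \eqref{K} with $c=1$, since $|e^{v^3/3-\xi v}|=e^{1/3-\xi-s^2}$. Inside the cube, $|z_j-z_l|=\ell|s_j-s_l|(1+\OO(\epsilon))$. By (a), the two integrands then have ratio $1+\OO(\epsilon\sum_j|v_j|^4)$, and integration gives the result.
\end{proof}

\subsection{Hermite case}

In Corollary~\ref{exact}, take
\[
\epsilon=N^{-1/3},\qquad x=1+\epsilon^2\xi/2,\qquad z=1+\epsilon v,\qquad F=e^{Nf}A .
\]
Then $\ell=\epsilon$ and
\[
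f=\ln(1+\epsilon v)-\epsilon v+\tfrac12\epsilon^2v^2-\epsilon^3\xi v+\tfrac14\epsilon^4\xi^2 .
\]
Hence $Nf=v^3/3-\xi v+\OO(\epsilon|v|^4)$ and $A=1+\OO(\epsilon|v|)$, which gives (a). With $c=1+\epsilon$ and $t=\epsilon s$,
\[
\Re f(c+\ii t)-f(c)=-\tfrac12t^2+\tfrac12\ln(1+t^2/c^2)\le-\tfrac12(1-c^{-2})t^2\le-\tfrac12\epsilon^3s^2
\]
for small $\epsilon$. As $Nf(c)=\OO(1)$ and $|A|\le1$, this gives (b). Finally $\ell^{\beta h}=N^{2/3-\beta}$, and Lemma~\ref{edge} yields \cite[Cor.~9]{DF}.

\begin{corollary}\label{edgeH}
In the Hermite ensemble,
\[
\frac1{\sqrt{2N^{1/3}}}\,\rho_{N,\beta}\Big(\sqrt{2N}+\frac\xi{\sqrt{2N^{1/3}}}\Big)=\sigma(\xi)+\OO(N^{-1/3}).
\]
\end{corollary}

\subsection{Laguerre case}

This time take
\[
\epsilon=(2N)^{-1/3},\qquad x=1+\epsilon^2\xi,\qquad z=\tfrac12e^{-\epsilon v},\qquad F=4^{1-h}e^{Nf}A .
\]
The contour is the circle of radius $r=e^{-\epsilon}/2$ about the origin, and $\ell=r\epsilon$. For $|s|\le\epsilon^{-1/4}$, put $y=1-2z=\epsilon v+\OO(\epsilon^2|v|^2)$. Then
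\[
f=\ln\frac{1+y}{1-y}-2xy=\tfrac23y^3-2\epsilon^2\xi y+\OO(|y|^5),
\]
so again $Nf=v^3/3-\xi v+\OO(\epsilon|v|^4)$. The amplitude
\[
A\nu^h=r^{-h}z(1-z)^{1-h}\big(2\sqrt x(1-z)\big)^a
\]
is bounded on the circle and equals $4^{h-1}(1+\OO(\epsilon|v|))$. This gives (a). With $t=\epsilon s$,
\[
\Re f(z)-f(r)=-4xr(1-\cos t)+\tfrac12\ln\Big(1+\frac{2r(1-\cos t)}{(1-r)^2}\Big)\le-r(1-\cos t)\Big(4x-\frac1{(1-r)^2}\Big).
\]
The last factor is $8\epsilon+\OO(\epsilon^2)$, and $1-\cos t\ge2t^2/\pi^2$ for $|t|\le\pi$. As $Nf(r)=\OO(1)$, this gives (b). Finally
\[
4^{\beta(h-1)}\ell^{\beta h}=\tfrac14N^{-\beta}\epsilon^{-2}\big(1+\OO(\epsilon)\big),
\]
and Lemma~\ref{edge} yields \cite[Cor.~12]{DF}.

\begin{corollary}\label{edgeL}
In the Laguerre ensemble,
\[
2(2N)^{1/3}\rho_{N,\beta}\big(4N+2(2N)^{1/3}\xi\big)=\sigma(\xi)+\OO(N^{-1/3}).
\]
\end{corollary}

\section{Asymptotics of the Kontsevich type integral}

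The main results are now proved. We supplement them with the behavior of $\sigma$ at $\pm\infty$. Put $\Lambda=|\xi|^{3/2}$. Taking $c=|\xi|^{1/2}$ in \eqref{K} and rescaling, we get
\begin{equation}\label{scaled}
\sigma(\xi)=\frac{|\xi|^{\beta h/2}}{2\pi\kappa}\,J\big[e^{\Lambda(z^3/3\mp z)}\big]\qquad\text{for }\pm\xi>0,
\end{equation}
on the line $\Re z=1$. There $z^3/3-z=-\frac23-t^2-\ii t^3/3$, so Proposition~\ref{laplace}(i) applies with $b_0=2$.

\begin{corollary}
As $\xi\to+\infty$,
\[
\sigma(\xi)=\frac{\Gamma(1+\beta/2)}{\pi(4\beta)^{\beta/2}}\,\frac{e^{-2\beta\xi^{3/2}/3}}{\xi^{3\beta/4-1/2}}\big(1+\OO(\xi^{-3/2})\big).
\]
\end{corollary}

This is \cite[Cor.~14]{DF}, with the correction by a factor $2$ noted in \cite{F12}.

For $\xi<0$ the saddle points are $\pm\ii$, and the line through them has no peak. This is the only place where we bend a contour. All the variables still run independently over one curve.

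\begin{lemma}\label{bend}
Let $F=e^{\Lambda(z^3/3+z)}$ and $z(t)=u(t)+\ii t$, where $u(t)=(t^2-1)/(t^2+1)$. Then the integral $J[F]$ on $\Re z=1$ equals
\[
\int_{\R^\beta}\prod_jF(z(t_j))\frac{\dot z(t_j)}{\ii}\;\prod_{j<l}\Big(\frac{z(t_j)-z(t_l)}{\ii(t_j-t_l)}\Big)^{2\gamma}|\Delta(t)|^{2\gamma}\,dt .
\]
\end{lemma}

\begin{proof}
In this integral, replace $z(t)$ by $1+\ii t-2\eta/(1+t^2)$; the stated curve is $\eta=1$. The derivative of $1/(1+t^2)$ has modulus less than $1$, so the divided differences have positive real part for $|\Im\eta|<1/2$. Also $|F|=\OO(e^{-\Lambda t^2})$, locally uniformly in $\eta$. The integral is thus holomorphic in the strip $|\Im\eta|<1/2$. For imaginary $\eta$ it is $J[F]$, written with the increasing real substitution $t\mapsto t-2\,\Im\eta/(1+t^2)$. It is therefore constant.
\end{proof}

On this curve, $f=z^3/3+z$ satisfies
\[
\Re f=\tfrac13u^3-u^2(1+t^2)\le-\tfrac23u^2(1+t^2).
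\]
Its peaks are $\pm\ii$, where the normals are $e^{\mp\ii\pi/4}$. Hence $D=b=2$, $\psi=0$ and $\Theta=2/3$. When the integral of Lemma~\ref{bend} is written as $I(\Lambda)$, the function $B$ is the phase of the factors other than $F$. With $p$ variables at $\ii$ and $q$ at $-\ii$, it equals $e^{-\ii\pi(d_p-d_q)/2}$. By \eqref{exponents}, $B_0=1$ and $\chi=-h\pi/2$. We substitute Proposition~\ref{laplace}(ii) in \eqref{scaled}.

\begin{corollary}
As $\xi\to-\infty$,
\[
\pi\sigma(\xi)=\sqrt{|\xi|}\;\mathcal R\Big(8|\xi|^{3/2},\;\frac43|\xi|^{3/2}-\Big(1-\frac2\beta\Big)\frac\pi2\Big)+\OO(|\xi|^{-1}).
\]
\end{corollary}

For $\beta\ge4$ this contains \cite[Cor.~16]{DF}, where $\Gamma(1+\beta/2)$ should read $G_1=\Gamma(1+2/\beta)$. For $\beta=2$, that corollary is the classical expansion of $\mathrm{Ai}'^2-\xi\,\mathrm{Ai}^2$. We do not claim the remainder $\OO(|\xi|^{-5/2})$ printed in \cite[Prop.~15]{DF}. For $\beta=6$ it is smaller than the omitted term $k=2$, whose order is $|\xi|^{-3/2}$.

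\section{Concluding remarks}

We have recovered the bulk and soft edge asymptotics of \cite{DF} for both ensembles, all even $\beta$ and all $a\ge0$, with the same remainders. The identity \eqref{IBP} supplied both the integral representations and the freedom to move their contours. After that, each of the four cases needed one explicit line or circle and one elementary inequality. Since that inequality holds on the whole contour, it also controls the part of the integral far from the saddle points.

The parity of $\beta$ entered in \eqref{rho}, where it makes $|y-\lambda|^\beta$ a polynomial. The argument does not address the extension to real $\beta>2$ conjectured in \cite{DF}.

\end{document}
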